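\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\zL}{\mathcal L}
\newcommand{\zP}{\mathcal P}
\newcommand{\zQ}{\mathcal Q}
\newcommand{\zR}{\mathcal R}
\newcommand{\zW}{\mathcal W}

\title{Half-integral linkages in directed graphs from local connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edwards, Muzi and Wollan proved that in a directed graph of sufficiently high strong connectivity, any $k$ pairs $(s_i,t_i)$ can be joined by paths which use each vertex at most twice. We show that no global connectivity is needed. It is enough that, for each $i$ separately, there are $2^{O(k^2\log k)}$ internally disjoint paths from $s_i$ to $t_i$. In particular, the graph may be acyclic. The paths can be found in time $O(|V(G)|^c)$ for an absolute constant $c$. More generally, given $k$ linkages of order $m$, we find $k$ linkages of order $\lfloor m/2^{O(k^2\log k)}\rfloor$ between the same sets such that no vertex belongs to three of them. We also show that the connectivity assumption cannot be dropped for even one of the pairs.
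\end{abstract}

\section{Introduction}

A \emph{directed $k$-linkage problem} $(G,S,T)$ consists of a directed graph $G$ and two sequences $S=(s_1,\dots,s_k)$ and $T=(t_1,\dots,t_k)$, each made of $k$ distinct vertices. A vertex may occur in both sequences. We look for directed paths $P_1,\dots,P_k$, where $P_i$ runs from $s_i$ to $t_i$. Such paths form an \emph{integral solution} if they are pairwise disjoint, and a \emph{half-integral solution} if no vertex lies on three of them.

Fortune, Hopcroft and Wyllie \cite{FHW} showed that deciding whether there is an integral solution is NP-complete for $k=2$, and Thomassen \cite{Thomassen} showed that no amount of strong connectivity guarantees one. Half-integral solutions behave differently. Edwards, Muzi and Wollan \cite{EMW} proved that if the strong connectivity of $G$ exceeds a certain function of $k$, then every $k$-linkage problem in $G$ has a half-integral solution, which can be found in polynomial time.

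Their hypothesis concerns every ordered pair of vertices of $G$, although only $k$ pairs are to be joined. Our main result is that these $k$ pairs are the only ones that matter. Say that $s$ is \emph{$L$-connected to} $t$ if no set of fewer than $L$ vertices of $V(G)\setminus\{s,t\}$ meets every directed path from $s$ to $t$.

\begin{theorem}\label{thm:local}
Let $k\ge 1$ and $L(k)=(5k)^{2k^2}$. If $(G,S,T)$ is a $k$-linkage problem in which $s_i$ is $L(k)$-connected to $t_i$ for every $i$, then it has a half-integral solution. Moreover, a solution can be found in time $O(|V(G)|^c)$ for an absolute constant $c$.
\end{theorem}

In a strongly $L$-connected graph every vertex is $L$-connected to every other, so Theorem \ref{thm:local} contains the theorem of \cite{EMW}. It assumes nothing about paths from $s_i$ to $t_j$ for $i\ne j$, or from $t_i$ back to $s_i$. It can also be read as a Menger-type statement: if there is no half-integral solution, then a single pair is separated by a set whose size is bounded in terms of $k$.

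We derive it from a theorem which routes many paths for every pair. A \emph{linkage from $X$ to $Y$} is a set of pairwise disjoint directed paths, each starting in $X$ and ending in $Y$. Its \emph{order} is the number of paths. Put
\[
g(k)=\prod_{r=3}^{k}(400r^4)^{r-2}=2^{O(k^2\log k)} .
\]

\begin{theorem}\label{thm:many}
Let $k,m\ge1$, and let $S_1,T_1,\dots,S_k,T_k$ be sets of vertices of a directed graph $G$. Suppose that for each $i$ there is a linkage of order $g(k)m$ from $S_i$ to $T_i$. Then there are linkages $\zL_1,\dots,\zL_k$ of order $m$, with $\zL_i$ from $S_i$ to $T_i$, such that no vertex belongs to three of them. They can be found in time $O(|V(G)|^c)$ for an absolute constant $c$.
\end{theorem}

The dependence on $m$ is linear. Thus, for fixed $k$, the number of paths that can be routed half-integrally for all pairs at once is within a constant factor of the smallest of the $k$ minimum cuts.

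The next theorem limits how far Theorem \ref{thm:local} can be strengthened. Its first part is the familiar grid example.

\begin{theorem}\label{thm:lower}
Let $m\ge 2$ and $k\ge 3$.
\begin{enumerate}
\item There is a $2$-linkage problem with no integral solution in which $s_i$ is $m$-connected to $t_i$ for $i=1,2$.
\item There is a $3$-linkage problem with no half-integral solution in which $s_i$ is $m$-connected to $t_i$ for $i=1,2$, and $t_3$ can be reached from $s_3$.
\item There is a $k$-linkage problem with no half-integral solution in a strongly $(\lceil 3k/2\rceil-3)$-connected graph.
\end{enumerate}
\end{theorem}

Work following \cite{EMW} has kept the global hypothesis and improved the bounds. Campos, Costa, Lopes and Sau \cite{CCLS} showed that strong $k$-connectivity suffices in the presence of a bramble of depth two and size $4k^2+2k-2$. Building on Masa\v{r}\'{\i}k, Pilipczuk, Rz\k{a}\.{z}ewski and Sorge \cite{MPRS}, Lopes and Sau \cite{LS} showed that polynomial strong connectivity suffices if each vertex may be used eight times. Campos, Lopes, Nogueira and Sau \cite{CLNS} recently obtained a polynomial bound for half-integral solutions. All of these results route the paths through a large bramble. Under the hypothesis of Theorem \ref{thm:local} the graph may be acyclic, and then no such bramble exists.

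In general directed graphs, Bentert et al.\ \cite{Bentert} proved that the half-integral problem is NP-complete for five pairs. For fixed $k$, Giannopoulou, Kawarabayashi, Kreutzer and Kwon \cite{GKKK} gave a polynomial algorithm which finds a half-integral solution or reports that no integral one exists. By Theorem \ref{thm:lower}(1), the instances considered here need not have integral solutions. When the number of pairs is unbounded, Chuzhoy, Guruswami, Khanna and Talwar \cite{CGKT} showed that rounding a multicommodity flow to a routing of constant congestion can cost a factor polynomial in the size of the graph.

Our bound on $L(k)$ is far smaller than the one in \cite{EMW}, but it is not polynomial. For graphs of high strong connectivity, the bound of \cite{CLNS} is therefore asymptotically better, and the gain here is in the hypothesis. We expect that Theorem \ref{thm:local} holds with $L(k)=O(k)$, which would be best possible by Theorem \ref{thm:lower}(3). We have not been able to prove this, or any polynomial bound.

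To prove Theorem \ref{thm:many} we add the linkages one at a time. The new linkage is followed until it has met many paths of some earlier linkage $\zL_a$. Up to that point it can be kept away from the other linkages with which it is in conflict. We would then like to continue along spare paths of $\zL_a$, and to leave them so late that the rest of $\zL_a$ is never met again. This can fail only if the new paths often return to the initial parts of $\zL_a$. In that case the two linkages form a well-connected structure, which we call a \emph{hub}. We then discard the existing routes inside the strong component of the hub, and route every linkage that visits this component through the hub. The paths enter and leave a strong component only once, so this causes no damage elsewhere.

Several of these ideas have earlier sources. To link into and out of a hub, we let the entering and leaving paths use different discarded parts of it. This adapts the treatment of brambles of depth two in \cite[Section 5]{EMW}; see also \cite{CCLS}. Following one large strong component as small sets are deleted is the haven argument of directed tree-width \cite{JRST}. Distinguishing cases by how two linkages intersect is in the spirit of \cite{RW,MPRS,CLNS}. The only external tools we use are Menger's theorem and the integrality of network flows.

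Section \ref{sec:tools} collects two basic tools, and Section \ref{sec:hub} shows how to link in a hub. The main rerouting step is in Section \ref{sec:step}. Theorems \ref{thm:local} and \ref{thm:many} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.

\section{Linkages and scans}\label{sec:tools}

All paths and walks are directed, and $[n]=\{1,\dots,n\}$. For vertices $x,z$ in this order on a path $P$, we write $P[x,z]$ for the subpath between them. A dot in place of $x$ or $z$ stands for the corresponding end of $P$. Families of walks are indexed, so they may have repeated members. For such a family $\zW$, we let $V(\zW)$ be the set of vertices on its members. The family has \emph{congestion} at most $d$ if every vertex lies on at most $d$ members.

\begin{lemma}\label{lem:round}
Let $d,h\ge1$. For $i\in[q]$, let $\zW_i$ be a family of $dh$ walks from a set $S_i$ to a set $T$, and suppose that these $qdh$ walks together have congestion at most $d$. Then their union contains a linkage of order $qh$ which consists of $h$ paths from $S_i$ to $T$ for each $i$. The same holds with all directions reversed.
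\end{lemma}

\begin{proof}
Give each vertex of the union capacity one. Add a source with supply $h$ joined to $S_i$ for each $i$, and a sink joined from $T$. Shorten each walk to a path and send flow $1/d$ along it. This is a feasible flow of value $qh$. Hence there is an integral flow of the same value, and it decomposes into the required paths.
\end{proof}

We will often use the following greedy procedure. Let $\zR$ be an indexed family of vertex sets or paths, all initially unmarked. To \emph{scan} a path $P$ against $\zR$, forwards or backwards, we visit the vertices of $P$ in that direction until we find a vertex $x$ in an unmarked member of $\zR$. The scan then \emph{stops} at $x$, and we mark one unmarked member containing $x$. If there is no such vertex, the scan \emph{runs out}. The visited vertices other than $x$ are \emph{passed}. Marks are never erased, so after any sequence of scans against $\zR$,
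\begin{equation}\label{eq:scan}
\text{no passed vertex belongs to an unmarked member of $\zR$.}
\end{equation}

\section{Linking in a hub}\label{sec:hub}

A \emph{frame} with index set $J$ consists of distinct vertices $p_j$ and two linkages $\{P_j^-:j\in J\}$ and $\{P_j^+:j\in J\}$, where $P_j^-$ ends at $p_j$ and $P_j^+$ starts at $p_j$. We call $p_j$ the \emph{root}, $P_j^-$ the \emph{in-arm}, and $P_j^+$ the \emph{out-arm} of $j$. Note that every vertex lies on at most two arms.

The \emph{contact graph} $H$ of the frame has vertex set $J$, and has an edge $(i,j)$ whenever $i\ne j$ and $P_i^+$ meets $P_j^-$. Such an edge is \emph{realized} by a walk from $p_i$ to $p_j$ which follows $P_i^+$ and then $P_j^-$. A \emph{$w$-gap} is a pair $(X,Y)$ of disjoint subsets of $J$, each of size $w$, such that $H$ has no edge from $X$ to $Y$. A \emph{$w$-hub} is a frame with no $w$-gap. Restricting a $w$-hub to a subset of its indices gives a $w$-hub.

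\begin{lemma}\label{lem:basic}
The contact graph $H$ of a $w$-hub has the following properties.
\begin{enumerate}
\item If $X,Y\subseteq J$ are disjoint and $|X|,|Y|\ge h+w$, then there are $h$ pairwise disjoint edges from $X$ to $Y$.
\item If $|J|\ge 2w$, then some strong component of $H$ contains more than $|J|-2w$ indices.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, choose the edges greedily. For the second, order the strong components so that no edge goes from a later component to an earlier one. Take the first component at which the running total of indices reaches $w$. Fewer than $w$ indices precede it. Fewer than $w$ follow it, as otherwise there would be a $w$-gap.
\end{proof}

In this section and the next, $r\ge3$ and $\ell\ge1$ are integers, and
\[
w=3\ell,\qquad y=30r^2\ell .
\]

\begin{lemma}\label{lem:hub}
Consider a $w$-hub with $|J|\ge35y$ in a directed graph $D$. There are disjoint sets $A,B\subseteq J$, each of size $5y$, with the following property. Let $q\le r$, and let $S_1',T_1',\dots,S_q',T_q'\subseteq V(D)$. Suppose that for each $i$ the graph $D$ contains a linkage of order $y$ from $S_i'$ to the roots of $A$, and a linkage of order $y$ from the roots of $B$ to $T_i'$. Then $D$ contains a family of walks of congestion at most two which consists, for each $i$, of $2\ell$ walks from $S_i'$ to $T_i'$ with distinct first vertices and distinct last vertices.
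\end{lemma}

\begin{proof}
Put $t=5y$ and $u=10r\ell$, so that $y=3ru$.

\medskip\noindent{\bf Choosing $A$ and $B$.}
Fix disjoint sets $A_0,B_0\subseteq J$ of sizes $3t$ and $4t$. Scan the out-arms of $A_0$ backwards, one at a time, against the in-arms of $B_0$, until $2t$ scans have stopped. At least $2t\ge w$ in-arms remain unmarked throughout. By \eqref{eq:scan}, there is no edge of $H$ from an index whose scan ran out to an index whose in-arm is unmarked. So fewer than $w\le t$ scans run out, and we do obtain $2t$ stops. Let $A_1\subseteq A_0$ consist of the $2t$ indices whose scans stopped, and let $B_1\subseteq B_0$ consist of the $2t$ indices whose in-arms are unmarked.

Next, scan the in-arms of $B_1$ forwards against the out-arms of $A_1$ until $t$ scans have stopped. The same argument shows that this is possible. Let $B\subseteq B_1$ consist of the $t$ indices whose scans stopped, and let $A\subseteq A_1$ consist of the $t$ indices whose out-arms are unmarked.

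If $j\in A$ and its scan stopped at $z$ and marked $P_i^-$, put $e_j=(j,i)$ and $F_j=P_j^+[p_j,z]$. If $j\in B$ and its scan stopped at $z$ and marked $P_i^+$, put $e_j=(i,j)$ and $F_j=P_j^-[z,p_j]$. In both cases let $R_j$ be the walk which realizes $e_j$ by changing arms at $z$. We call $F_j$ the \emph{core} of $j$. It contains $p_j$ and is part of $R_j$. The edges $e_j$, for $j\in A\cup B$, are pairwise disjoint, with tails in $A_0$ and heads in $B_0$. Applying \eqref{eq:scan} to both sequences of scans gives
\begin{equation}\label{eq:core}
V(P_i^+)\cap V(P_j^-)\subseteq V(F_i)\cap V(F_j)\qquad\text{for all $i\in A$ and $j\in B$.}
\end{equation}

\medskip\noindent{\bf Reaching the cores.}
Suppose that the linkages in the statement are given. From each of these $2q$ linkages we select $u$ paths, one at a time, and scan each against the family of all cores. Paths starting in some $S_i'$ are scanned forwards, and paths ending in some $T_i'$ are scanned backwards. We always select a new path for which the core of its end $p_j$ is unmarked, so that the scan stops. Such a path exists, because fewer than $2ru$ cores are marked, fewer than $u$ paths of the linkage have been selected, and $y\ge 2ru+u$.

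Call $j\in A\cup B$ \emph{entering} if $F_j$ was marked in a forward scan of this step, and \emph{leaving} if it was marked in a backward scan. Let $A'\subseteq A$ and $B'\subseteq B$ consist of the remaining indices. Both sets have size at least $t-2ru\ge ru$. We define three disjoint classes of arms:
\begin{itemize}
\item the \emph{entering arms} are all arms of the ends of $e_j$ for entering $j$, and the in-arms of $A'$;
\item the \emph{leaving arms} are all arms of the ends of $e_j$ for leaving $j$, and the out-arms of $B'$;
\item the \emph{middle arms} are the out-arms of $A'$ and the in-arms of $B'$.
\end{itemize}

Follow each selected path from $S_i'$ to the vertex where its scan stopped. If it marked $F_j$, continue along $R_j$ to the root of the head of $e_j$. For each $i$ we reach $u$ distinct heads, none of them in $A'$. By Lemma \ref{lem:basic}(1), there are $u-w$ disjoint edges of $H$ from these heads to $A'$. Since $|A'|\ge ru$, we can use disjoint subsets of $A'$ for different $i$. Extend the walks by realizing these edges.

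We now have $u-w$ walks from each $S_i'$ to the roots of $A'$. Each consists of passed vertices followed by parts of entering arms, and each entering arm is used by at most one walk. The passed vertices come from at most $r$ linkages, so the walks together have congestion at most $r+2$. As $r\geq 3$, we have $u-w=(10r-3)\ell\ge5\ell(r+2)$. By Lemma \ref{lem:round}, their union contains a single linkage $\zP$ with $5\ell$ paths from each $S_i'$ to the roots of $A'$. Every vertex of $\zP$ is passed or lies on an entering arm.

Symmetrically, there is a linkage $\zQ$ with $5\ell$ paths from the roots of $B'$ to each $T_i'$, every vertex of which is passed or lies on a leaving arm.

\medskip\noindent{\bf Joining $\zP$ to $\zQ$.}
Fix $i$. Let $A_i'\subseteq A'$ index the ends of the $5\ell$ paths of $\zP$ assigned to $S_i'$. Let $B_i'\subseteq B'$ index the starts of the $5\ell$ paths of $\zQ$ assigned to $T_i'$. Since $5\ell=2\ell+w$, Lemma \ref{lem:basic}(1) gives $2\ell$ disjoint edges from $A_i'$ to $B_i'$. By \eqref{eq:core}, each can be realized within the cores of its two ends. Joining the paths of $\zP$ and $\zQ$ in this way gives $2\ell$ walks from $S_i'$ to $T_i'$ with distinct first vertices and distinct last vertices. Over all $i$, each core is used at most once for joining.

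It remains to bound the congestion. If a vertex $v$ lies on no core of $A'\cup B'$, then it can be used only by one path of $\zP$ and one path of $\zQ$. Suppose that $v$ lies on such a core. By \eqref{eq:scan}, it was not passed in the scans against the cores. So it belongs to $\zP$ only if it is on an entering arm, and to $\zQ$ only if it is on a leaving arm. Each use of $v$ for joining requires its own middle arm through $v$. Distinct uses of $v$ therefore correspond to distinct arms through $v$, and there are at most two of these.
\end{proof}

\section{Rerouting one linkage}\label{sec:step}

Fix vertex sets $S_1,T_1,\dots,S_r,T_r$ in a directed graph. A \emph{system of order $m$} is a sequence $(\zL_1,\dots,\zL_r)$ in which $\zL_i$ is a linkage of order at least $m$ from $S_i$ to $T_i$.

Let $I\subseteq[r-1]$. A sequence $(\zW_1,\dots,\zW_r)$ of families of walks is \emph{$I$-confined at $v$} if the set $\{i:v\in V(\zW_i)\}$ has at most two elements, or is of the form $\{b,c,r\}$ with $b,c\in I$. It is \emph{$I$-confined} if this holds at every vertex. The property is preserved when the sets $V(\zW_i)$ shrink. In an $I$-confined system no vertex belongs to three of the first $r-1$ linkages. If $|I|\le1$, then no vertex belongs to three linkages at all.

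\begin{lemma}\label{lem:step}
Let $I\subseteq[r-1]$ with $|I|\ge2$. If there is an $I$-confined system of order $400r^4\ell$, then for some $a\in I$ there is an $(I\setminus\{a\})$-confined system of order $\ell$. The second system can be computed from the first in polynomial time.
\end{lemma}

\begin{proof}
Put $N=400r^3\ell$. We may assume that each $\zL_i$ has exactly $rN$ paths. Scan the paths of $\zL_r$ forwards, one at a time, against the family of all paths of the linkages $\zL_i$ with $i\in I$. Finish as soon as $\ell$ scans have run out, or $N$ paths of a single linkage $\zL_a$ have been marked. One of these events occurs, since $(r-1)N+\ell\le rN$. At most $N$ paths of each linkage are marked.

Suppose that $\ell$ scans have run out. Keep only these $\ell$ paths in $\zL_r$, and delete all marked paths. By \eqref{eq:scan}, $\zL_r$ is now disjoint from every $\zL_i$ with $i\in I$. Thus no vertex belongs to three linkages, and we are done.

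Otherwise, let $C_1,\dots,C_N$ be the marked paths of $\zL_a$. Let $Q_j\in\zL_r$ be the path whose scan marked $C_j$, and let $p_j$ be the vertex where it stopped. Replace $\zL_a$ by $\{C_1,\dots,C_N\}$ and $\zL_r$ by $\{Q_1,\dots,Q_N\}$, and delete the marked paths from the other linkages. The system is still $I$-confined, and by \eqref{eq:scan},
\begin{equation}\label{eq:prefix}
\text{no vertex preceding $p_j$ on $Q_j$ belongs to $V(\zL_i)$ for any $i\in I\setminus\{a\}$.}
\end{equation}
The roots $p_j$ and the arms $P_j^-=C_j[\,\cdot\,,p_j]$ and $P_j^+=Q_j[p_j,\,\cdot\,]$ form a frame with index set $[N]$.

The following claim performs the rerouting along $\zL_a$. It remains valid after further paths are deleted from the system, provided that $C_j$ and $Q_j$ are kept for all $j\in X\cup Y$.

\begin{claim}\label{cl:detour}
Let $X,Y\subseteq[N]$ be disjoint. Let $K$ be a vertex set which contains $V(P_j^+)\cap V(P_i^-)$ for all $j\in X$ and $i\in Y$. Then there are families $\zW_a$ and $\zW_r$ with the following properties.
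\begin{enumerate}
\item $\zW_a$ consists of at least $|Y|-|X|$ of the paths $C_i$ with $i\in Y$.
\item $\zW_r$ consists of $|X|$ walks from $S_r$ to $T_r$ in the union of $\zL_a$ and $\zL_r$, and has congestion at most two. Its walks can be assigned distinct indices in $X\cup Y$ so that each contains the root of its index.
\item With $\zW_i=\zL_i$ for $i\notin\{a,r\}$, the sequence $(\zW_1,\dots,\zW_r)$ is $(I\setminus\{a\})$-confined at every vertex outside $K$.
\end{enumerate}
\end{claim}

\begin{proof}
Scan the paths $P_j^+$ with $j\in X$ backwards against the sets $V(C_i)\setminus K$ with $i\in Y$. Say that $C_i$ is marked when its set is. If the scan of $P_j^+$ runs out, put $W_j=Q_j$. Suppose instead that it stops at $x$ and marks $C_i$. Since $x\notin K$, we have $x\notin V(P_i^-)$, so $x$ comes after $p_i$ on $C_i$. In this case put
\[
W_j=Q_i[\,\cdot\,,p_i]\;C_i[p_i,x]\;Q_j[x,\,\cdot\,].
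\]
Let $\zW_r=\{W_j:j\in X\}$, and let $\zW_a$ consist of the unmarked $C_i$ with $i\in Y$. Each path of $\zL_a$ or $\zL_r$ contributes to at most one walk $W_j$. The first two properties follow.

Let $v\notin K$ belong to at least three of the families. As $V(\zW_i)\subseteq V(\zL_i)$ for $i<r$, these families are $\zW_r$ and exactly two others, say $\zW_b$ and $\zW_c$. If $v$ were on a marked path $C_i$, then $v\notin V(\zW_a)$, and $v$ would belong to the three different linkages $\zL_a,\zL_b,\zL_c$. This is impossible. Hence $v\in V(\zL_r)$, and so $b,c\in I$.

Suppose that $b=a$, so that $v$ is on an unmarked $C_i$. By \eqref{eq:scan}, $v$ was not passed in the scans just made. By the form of the walks $W_j$, it must then precede the root on some path of $\zL_r$. Since $c\in I\setminus\{a\}$, this contradicts \eqref{eq:prefix}. By symmetry $c\ne a$ as well, which proves the third property.
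\end{proof}

Suppose that the frame has a $w$-gap $(X,Y)$. Shrink $X$ to $2\ell$ elements and apply Claim \ref{cl:detour} with $K=\emptyset$. Then $\zW_a$ has at least $\ell$ paths, and by Lemma \ref{lem:round} the union of $\zW_r$ contains a linkage of order $\ell$ from $S_r$ to $T_r$. This gives the required system. We may therefore assume that the frame is a $w$-hub.

We now proceed in rounds. Each round either succeeds, or deletes fewer than $y$ paths from each linkage. An index $j$ is \emph{alive} if neither $C_j$ nor $Q_j$ has been deleted. After at most $r-1$ rounds of deletions, the number of alive indices is at least
\[
N-2(r-1)y\ge35y+2w .
\]
We will see that at most $r-2$ such rounds occur.

At the start of a round, let $D$ be the union of all paths in the current system. Apply Lemma \ref{lem:basic}(2) to the hub restricted to the alive indices, and let $J$ be the resulting strong component of its contact graph. Then $|J|\ge35y$, and the roots of $J$ lie in a single strong component of $D$. Let $K$ be the vertex set of that component, so that
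\begin{equation}\label{eq:convex}
\text{every walk in $D$ with both ends in $K$ has all its vertices in $K$.}
\end{equation}
In particular, $V(P_j^+)\cap V(P_i^-)\subseteq K$ for all $i,j\in J$. Apply Claim \ref{cl:detour} with this $K$ and with disjoint sets $X,Y\subseteq J$ of sizes $5y$ and $10y$. We obtain families $\zW_1,\dots,\zW_r$ of walks in $D$, each family of congestion at most two.

Let $U$ be the set of those $i$ for which some walk of $\zW_i$ meets $K$. It contains $a$ and $r$. For $i\in U$, let $S_i'$ consist of the first vertex in $K$ of each such walk, and let $T_i'$ consist of the last vertex in $K$ of each such walk. Let $A,B\subseteq J$ be given by Lemma \ref{lem:hub}. The round \emph{succeeds} if, for every $i\in U$, the graph $D$ has linkages of order $y$ from $S_i'$ to the roots of $A$ and from the roots of $B$ to $T_i'$.

If the round does not succeed, Menger's theorem gives an index $i\in U$ and a set $Z$ with $|Z|<y$. The set $Z$ meets either every path in $D$ from $S_i'$ to the roots of $A$, or every path in $D$ from the roots of $B$ to $T_i'$. Delete from the system all paths which meet $Z$. Let $D^*$ and $K^*$ be the graph and the component of the next round.

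\begin{claim}\label{cl:round}
We have $K^*\subseteq K$ and $i\notin\{a,r\}$, and no remaining path of $\zL_i$ meets $K^*$.
\end{claim}

\begin{proof}
Fewer than $2y$ indices cease to be alive. Hence fewer than $2y+2w\le3y$ of the roots of $J$ lie outside $K^*$. In particular, $K^*$ contains a root of $A$ and a root of $B$. Since $D^*\subseteq D-Z$, it follows that $K^*\subseteq K\setminus Z$.

Suppose that a walk $W\in\zW_i$ avoids $Z$ and meets $K^*$. From its first vertex in $K$, we can follow $W$ to $K^*$ and continue in $D^*$ to a root of $A$. Similarly, we can travel from a root of $B$ to the last vertex of $W$ in $K$. Both walks avoid $Z$, a contradiction. So every walk of $\zW_i$ which avoids $Z$ also avoids $K^*$.

If $i\in\{a,r\}$, then $\zW_i$ has $5y$ walks through distinct roots of $J$. Fewer than $2y$ of these walks meet $Z$, and fewer than $3y$ of the roots are outside $K^*$. Thus some walk avoids $Z$ and meets $K^*$, which is impossible. Therefore $i\notin\{a,r\}$. So $\zW_i=\zL_i$, and the last assertion follows.
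\end{proof}

By Claim \ref{cl:round}, each unsuccessful round removes from $U$, permanently, an index other than $a$ and $r$. Hence some round succeeds after at most $r-2$ unsuccessful ones. We work with the objects of that round.

Lemma \ref{lem:hub} gives $2\ell$ walks from $S_i'$ to $T_i'$ for each $i\in U$, and all these walks together have congestion at most two. By \eqref{eq:convex}, they lie in $K$. Consider one of them, say from $x\in S_i'$ to $z\in T_i'$. Take a member of $\zW_i$ whose first vertex in $K$ is $x$, and prepend its initial part up to that vertex. Likewise, take a member whose last vertex in $K$ is $z$, and append its final part from that vertex. This gives $2\ell$ walks from $S_i$ to $T_i$.

The initial parts come from distinct members of $\zW_i$, as do the final parts. By \eqref{eq:convex}, a vertex outside $K$ cannot lie on both an initial part and a final part. So these $2\ell$ walks have congestion at most two. By Lemma \ref{lem:round}, their union contains a linkage $\zL_i'$ of order $\ell$ from $S_i$ to $T_i$. For $i\notin U$ put $\zL_i'=\zL_i$. This linkage avoids $K$ and has at least $(r-1)N-(r-2)y\ge\ell$ paths.

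Every vertex of $K$ belongs to at most two of the linkages $\zL_i'$. Outside $K$ we have $V(\zL_i')\setminus K\subseteq V(\zW_i)$ for every $i$. By Claim \ref{cl:detour}(3), the system $(\zL_1',\dots,\zL_r')$ is $(I\setminus\{a\})$-confined, as required.

Finally, we turn to the running time. There is no need to decide whether the frame has a $w$-gap. We simply proceed as if it were a hub. That assumption is used only in Lemma \ref{lem:basic} and in the choice of $A$ and $B$ in Lemma \ref{lem:hub}. Whenever one of those procedures fails, it exhibits a $w$-gap, and we then undo the rounds and use that gap. Everything else consists of polynomially many scans, strong component computations and maximum flow computations.
\end{proof}

\section{Proofs of Theorems \ref{thm:local} and \ref{thm:many}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:many}]
For $k\le2$ there is nothing to prove. Put $m_r=m\,g(k)/g(r)$ for $2\le r\le k$. We show by induction on $r$ that there are linkages of order $m_r$ from $S_i$ to $T_i$, for $i\in[r]$, with no vertex in three of them. For $r=2$ the given linkages will do.

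Let $r\ge3$. Take the linkages for $r-1$, and add the given linkage from $S_r$ to $T_r$. The result is an $[r-1]$-confined system of order $m_{r-1}$. Applying Lemma \ref{lem:step} a total of $r-2$ times gives an $I$-confined system with $|I|=1$, of order
\[
m_{r-1}/(400r^4)^{r-2}=m_r .
\]
No vertex belongs to three of its linkages, which completes the induction.

The initial linkages are found by maximum flow computations. Lemma \ref{lem:step} is used fewer than $k^2$ times, and $k\le g(k)\le|V(G)|$. So the running time is polynomial, with an exponent independent of $k$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $s_i=t_i$ or $(s_i,t_i)\in E(G)$, let $P_i$ be the corresponding path of length zero or one. For every other $i$, Menger's theorem gives $L(k)$ internally disjoint paths from $s_i$ to $t_i$. At most $2k$ of them have an internal vertex in $S\cup T$. The interiors of the rest form a linkage in $G-(S\cup T)$ from the out-neighbours of $s_i$ to the in-neighbours of $t_i$. Since $g(k)\le(5k)^{2(k-1)(k-2)}$, the order of this linkage is at least $L(k)-2k\ge g(k)$.

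Apply Theorem \ref{thm:many} with $m=1$ to these linkages in $G-(S\cup T)$, and extend each resulting path by $s_i$ and $t_i$. A vertex outside $S\cup T$ lies on at most two of the paths $P_i$. A vertex of $S\cup T$ is internal to none of them, is the start of at most one, and is the end of at most one. Hence the paths form a half-integral solution. The running time follows from Theorem \ref{thm:many}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take the $m\times m$ grid, with rows directed from left to right and columns directed from bottom to top. Add a vertex $s_1$ with edges to the left side, and a vertex $t_1$ with edges from the right side. Add a vertex $s_2$ with edges to the bottom side, and a vertex $t_2$ with edges from the top side. The rows and columns show that $s_i$ is $m$-connected to $t_i$ for $i=1,2$. By planarity, every path from $s_1$ to $t_1$ shares a grid vertex with every path from $s_2$ to $t_2$. This proves the first part.

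For the second part, list the grid vertices as $v_1,\dots,v_{m^2}$, row by row from the top, reading the rows alternately from left to right and from right to left. Add every edge $(v_j,v_{j+1})$ which is not already present. Also add new vertices $s_3,t_3$ and the edges $(s_3,v_1)$ and $(v_{m^2},t_3)$. Every edge between grid vertices still joins neighbours in the grid, so paths for the first two pairs must still meet. Moreover, each such edge leads from $v_j$ either to $v_{j+1}$ or to an earlier vertex of the list. Thus there is exactly one path from $s_3$ to $t_3$, and it contains every grid vertex. Any three paths for the three pairs therefore have a common vertex.

For the third part, let $q=\lceil k/2\rceil-1$. Take the complete directed graph on $s_1,\dots,s_k$ and $q$ further vertices. Put $t_i=s_{i+1}$, with indices modulo $k$, and delete the $k$ edges $(s_i,t_i)$. Each deleted edge can be bypassed through any of the other $k+q-2$ vertices. So the graph is strongly $(k+q-2)$-connected, and $k+q-2=\lceil3k/2\rceil-3$. In a half-integral solution each $s_i$ is an end of two paths, and so is internal to none. Each of the $k$ paths must then use one of the $q$ further vertices. This is impossible, since $2q<k$.
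\end{proof}

\end{document}
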